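\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\per}{\mathrm{per}}

\begin{document}

\title[Matchings in arbitrary lifts]{Matchings in arbitrary lifts of bipartite graphs, and a lower matching theorem for lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(G,t)$ be the matching generating function of a bipartite graph $G$. Csikv\'ari's proof of the Lower Matching Conjecture rests on the inequality $M(H,t)\le M(G,t)^2$ for $2$-lifts $H$ of $G$. Conjectures of Vontobel and Watanabe predict that
$$M(H,t)\le M(G,t)^k$$
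for every $k$-lift. We prove this for every $G$, every $k$ and every $k$-lift when $0<t\le t_0$, where $t_0$ is an absolute constant. Equality holds only for the trivial lift.

Since $t_0$ does not depend on the degrees, for $d$--regular graphs this range covers all densities $p\le 1-O(d^{-1/2})$. At these densities the infinite tree in the lower matching theorem can be replaced by any lift of $G$, or by any limit of lifts. The case of large $t$, and with it the case of perfect matchings, is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are simple, and they are finite unless stated otherwise. We write $v(G)$ for the number of vertices and $m_j(G)$ for the number of matchings with $j$ edges. The matching generating function and the entropy function are
$$M(G,t)=\sum_j m_j(G)t^j,\qquad \lambda_G(p)=\inf_{t>0}\left(\frac{\ln M(G,t)}{v(G)}-\frac p2\ln t\right).$$
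If a sequence of $d$--regular bipartite graphs converges to $L$ in the sense of Benjamini and Schramm, then their entropy functions converge on $[0,1)$ to a function $\lambda_L$; see \cite{ACH} or \cite[Section 2]{Cs}. For $p=j/n$ put
$$b(n,j)=\binom nj p^j(1-p)^{n-j}\ge \frac1{n+1}.$$

The following theorem settled the Lower Matching Conjecture of Friedland, Krop and Markstr\"om \cite{FKM}, which extends Schrijver's bound \cite{Sch} for perfect matchings.

\begin{Th}[P. Csikv\'ari \cite{Cs}]\label{LMC}
If $G$ is a $d$--regular bipartite graph on $2n$ vertices and $p=j/n<1$, then
$$m_j(G)\ge b(n,j)\exp(2n\lambda_{\mathbb T_d}(p)),$$
where $\mathbb T_d$ is the infinite $d$--regular tree.
\end{Th}

Its proof compares $G$ with its lifts.

\begin{Def}
A \emph{$k$-lift} $H$ of $G$ is obtained by replacing each vertex $u$ by a set $F_u$ of $k$ vertices, and each edge $uv$ by a perfect matching between $F_u$ and $F_v$. These sets and matchings are the \emph{fibres}. The lift is \emph{trivial} if no component of $H$ contains two vertices of one fibre. In that case $H$ consists of $k$ disjoint copies of $G$.
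\end{Def}

Given edge weights $\mathbf t=(t_{uv})$, let $M(G,\mathbf t)$ be the sum, over all matchings, of the product of their edge weights. In $M(H,\mathbf t)$ each edge of $H$ has the weight of the edge below it. For bipartite $G$ and a $2$-lift $H$, Csikv\'ari \cite[Lemma 4.2]{Cs} proved that $M(H,t)\le M(G,t)^2$, and Lelarge \cite{Lel} extended this to edge weights. It is natural to ask whether the number $2$ matters.

\begin{Conj}[P. O. Vontobel \cite{Von}, Y. Watanabe \cite{Wat}]\label{conj}
If $H$ is a $k$-lift of a bipartite graph $G$, then $M(H,\mathbf t)\le M(G,\mathbf t)^k$ for all positive weights $\mathbf t$.
\end{Conj}

Vontobel's version, the stronger part of \cite[Conjecture 51]{Von}, is the limit of large weights. It says that $\per(\widetilde A)\le \per(A)^k$ whenever $\widetilde A$ is a $k$-lift of a non-negative matrix $A$, that is, each entry is replaced by that multiple of a $k\times k$ permutation matrix. Watanabe's version concerns all matchings and compares the polynomials coefficient by coefficient. We deal only with their values.

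Conjecture~\ref{conj} holds for towers of $2$-lifts. For $G=K_{d,d}$ with equal weights it follows from the work of Davies, Jenssen, Perkins and Roberts \cite{DJPR}, and for perfect matchings from Br\`egman's theorem \cite{Bre}. Huang, Kashyap and Vontobel \cite{HKV} proved the permanent inequality on average over all $k$-lifts. They also report that the proof for individual lifts announced in \cite{SH} is incomplete. Ruozzi \cite{Ruo} proved the analogous inequality for log-supermodular models. These include independent sets of bipartite graphs (see also \cite{Wat2}), but not matchings.

Our main result treats all graphs and all lifts at once.

\begin{Th}\label{main}
There is an absolute constant $t_0>0$ with the following property. If $G$ is a bipartite graph with edge weights $0<t_{uv}\le t_0$, and $H$ is a $k$-lift of $G$, then
$$M(H,\mathbf t)\le M(G,\mathbf t)^k.$$
Equality holds if and only if the lift is trivial.
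\end{Th}

The constant is small, so this falls short of Conjecture~\ref{conj}, and it says nothing new about perfect matchings. Its strength is that $t_0$ is independent of the degrees. If $G$ is $d$--regular, then $M(G,t)$ has a zero in $[-1/d,0)$. Thus the power series of $\ln M(G,t)$ is of no use beyond $t=1/d$, where a random matching covers at most half of the vertices on average. At $t=t_0$ it covers all but a fraction $O(d^{-1/2})$ of them. This gives the following extension of Theorem~\ref{LMC}, in which $C_0=\sqrt{2/t_0}$.

\begin{Th}\label{regular}
Let $G$ be a $d$--regular bipartite graph on $2n$ vertices. Let $L$ be a lift of $G$, or a Benjamini--Schramm limit of lifts of $G$. If $0\le p\le 1-C_0/\sqrt d$, then $\lambda_G(p)\ge\lambda_L(p)$. If moreover $p=j/n$, then
$$m_j(G)\ge b(n,j)\exp(2n\lambda_L(p)).$$
\end{Th}

At these densities, then, the tree is only one of many infinite graphs that have less entropy than their finite quotients.

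\begin{Cor}\label{cayley}
Let $L$ be a $d$--regular Cayley graph of a residually finite group $\Gamma$. Let $N$ be a subgroup of finite index whose Schreier graph $G=N\backslash L$ is simple, $d$--regular and bipartite. Then the conclusions of Theorem~\ref{regular} hold for $G$ and $L$.
\end{Cor}

Towers of $2$-lifts cannot give this in general. If $N$ has no subgroup of index $2$, then no connected $2$-lift of $G$ lies between $G$ and $L$.

For an $n\times n$ matrix $A$, let $\sigma_j(A)$ be the sum of the permanents of its $j\times j$ submatrices. For $j=n$ the next inequality would be Vontobel's conjecture.

\begin{Th}\label{matrix}
Let $A$ be a doubly stochastic $n\times n$ matrix with entries at most $1/d$, and let $\widetilde A$ be a $k$-lift of $A$. If $0\le j\le(1-C_0/\sqrt d)n$, then
$$\sigma_j(A)\ge b(n,j)\,\sigma_{kj}(\widetilde A)^{1/k}.$$
\end{Th}

For graphs that need not be bipartite, the extremal lift is the bipartite double cover $G\times K_2$.

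\begin{Cor}\label{nonbip}
If $H$ is a $k$-lift of any graph $G$ and $0<t\le t_0$, then
$$M(H,t)\le M(G\times K_2,t)^{k/2}.$$
\end{Cor}

\medskip
\noindent\textbf{Layout of the paper.} Section~\ref{prelim} contains estimates for weighted matchings. Section~\ref{edge} proves a correlation inequality for the lifts of an edge. Theorem~\ref{main} is proved in Section~\ref{proof}, and the other results in Section~\ref{finish}.

\medskip
\noindent\textbf{A guide to the proof.} We would like to argue by induction, deleting the two fibres above an edge $uv$. This needs the $k$ lifts of $uv$ to be positively correlated in a random matching of $H$. Uncovered vertices on the same side repel each other and those on opposite sides attract, and for a single edge the two effects nearly cancel. After summing over the edges, the attraction wins by a relative margin of the order of the probability that a vertex is uncovered. This probability can be tiny, so all errors must be controlled on the same scale.

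A second difficulty is that the vertices of a fibre need not look alike in $H$. We let the weights vary inside the fibres and pass to an extremal choice, which turns out to even out the differences. On a first reading one can take Theorem~\ref{corr} for granted and go straight to Section~\ref{proof}.

Several tools have earlier sources. The correlation signs are due to Heilmann and Lieb \cite{HL}, and the path tree to Godsil \cite{God}. Lemma~\ref{dissolve} is modelled on the barrier shift of Marcus, Spielman and Srivastava \cite{MSS}. Passing to an extremal weighting is an idea used by Schrijver \cite{Sch}. Letting the class of weightings grow with a parameter was suggested by Gross's proof of hypercontractivity \cite{Gro}.

\section{Preliminaries}\label{prelim}

A \emph{weighted graph} $W$ is a bipartite graph with vertex weights $z_a\ge1$ and edge weights $w_{ab}>0$. We put $w_{ab}=0$ for non-edges, and call $W$ \emph{$\omega$-light} if all edge weights are at most $\omega$. Let
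$$Z(W)=\sum_{X}\ \prod_{ab\in X}w_{ab}\prod_{a\notin V(X)}z_a,\qquad g_W(S)=\frac{Z(W-S)}{Z(W)},$$
where $X$ runs over the matchings and $S\subseteq V(W)$. For one or two vertices we write $g_W(a)$ and $g_W(ab)$. Thus $g_W(ab)=g_W(a)g_{W-a}(b)$, and $x_{ab}=w_{ab}g_W(ab)$ is the probability that a random matching contains $ab$. Splitting according to what happens at $a$ gives
\begin{equation}\label{rec}
\frac1{g_W(a)}=z_a+\sum_b w_{ab}g_{W-a}(b),\qquad\text{that is,}\qquad z_ag_W(a)+\sum_b x_{ab}=1.
\end{equation}
In particular $g_W(a)\le1$.

Write $\partial_c=\partial/\partial z_c$ and $\partial_h=\sum_ch_c\partial_c$. Note that $\partial_cZ(W)=Z(W-c)$. For $h\ge0$, let $W^h$ be $W$ with vertex weights $z+h$. The vector $(w_{bc})_c$, restricted to the graph at hand, is denoted by $w_b$, and we put $D_b=\partial_{w_b}$.

\subsection{The path tree}

\begin{Lemma}\label{tree}
Fix a vertex $a$ of a weighted graph $W$, and regard $g=g_W(a)$ as a function of $z$. Let $h,h'\ge0$.

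\noindent (a) We have $\partial_cg\le0$ if $c$ is on the same side as $a$, and $\partial_cg\ge0$ otherwise. The inequality is strict if $c$ lies in the component of $a$. Moreover, $\sum_c|\partial_cg|\le g$.

\noindent (b) $|g(z+h)-g(z)-\partial_hg|\le\sum_ch_c^2|\partial_cg|$.

\noindent (c) $|\partial_h\partial_{h'}g|\le\sum_c(h_c^2+h_c'^2)|\partial_cg|$.
\end{Lemma}

\begin{proof}
Consider the paths $P$ of $W$ that start at $a$, including the path of length $0$. Let $\ell(P)$ be the length of $P$, let $P^+$ be its last vertex, and let $w(P)$ be the product of its edge weights. Define a symmetric matrix $Q$, indexed by these paths, as follows. Its diagonal entries are $Q_{PP}=(-1)^{\ell(P)}z_{P^+}$. If $P'$ extends $P$ by one edge $f$, then $Q_{PP'}=Q_{P'P}=\sqrt{w_f}$. All other entries are $0$.

Let $J$ be the diagonal matrix with entries $(-1)^{\ell(P)}$. The off-diagonal part of $JQ$ is skew-symmetric, so
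$$\langle Jy,Qy\rangle=\sum_Pz_{P^+}y_P^2\ge\|y\|^2$$
for every real vector $y$. Hence $\|Q^{-1}\|\le1$. Put
$$\psi_P=(-1)^{\lfloor\ell(P)/2\rfloor}\sqrt{w(P)}\,g_W(V(P)).$$
The identities
$$g_W(V(P)\setminus\{P^+\})=z_{P^+}g_W(V(P))+\sum_{b\notin V(P)}w_{P^+b}\,g_W(V(P)\cup\{b\})$$
say that $Q\psi=o$, where $o$ is the unit vector of the path of length $0$. Therefore $g=\langle o,Q^{-1}o\rangle$.

Replacing $z$ by $z+h$ adds to $Q$ the diagonal matrix $E_h$ with entries $(-1)^{\ell(P)}h_{P^+}$. Consequently
$$\partial_cg=-\sum_{P:\,P^+=c}(-1)^{\ell(P)}\psi_P^2 .$$
All paths in this sum have the same parity, since $W$ is bipartite. Together with $g=\langle J\psi,Q\psi\rangle\ge\|\psi\|^2$, this proves (a). It also shows that $\|E_h\psi\|^2=\sum_ch_c^2|\partial_cg|$. Now (b) and (c) follow from
$$g(z+h)-g(z)-\partial_hg=\langle E_h\psi,(Q+E_h)^{-1}E_h\psi\rangle,\qquad
\partial_h\partial_{h'}g=2\langle E_h\psi,Q^{-1}E_{h'}\psi\rangle,$$
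because both inverses have norm at most $1$.
\end{proof}

We will use three consequences of part (a). First,
\begin{equation}\label{lip}
|\ln g_{W^h}(a)-\ln g_W(a)|\le\|h\|_\infty .
\end{equation}
Second, $w_b$ is supported on one side, so $\sum_cw_{bc}|\partial_cg|=|D_bg|$. Third, for $c\ne a$ we have $\partial_cg=g_W(c)(g_{W-c}(a)-g_W(a))$. So deleting a vertex on the side of $a$ cannot increase $g_W(a)$, and deleting one on the other side cannot decrease it. The change is strict if the deleted vertex is in the component of $a$. We refer to this as \emph{monotonicity}.

\begin{Lemma}\label{pair}
If $ab$ is an edge of an $\omega$-light graph $W$ and $\omega\le1/2$, then
$$1\le\frac{g_W(ab)}{g_W(a)g_W(b)}\le\frac1{1-\omega g_W(a)}\le e^{2\omega g_W(a)}.$$
\end{Lemma}

\begin{proof}
The ratio equals $g_{W-b}(a)/g_W(a)$, so the lower bound is monotonicity. By \eqref{rec},
$$\frac1{g_{W-b}(a)}-\frac1{g_W(a)}=D_a\ln Z(W-a-b)-D_a\ln Z(W-a)=D_a\ln g_{W-a}(b).$$
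By Lemma~\ref{tree}(a) this has absolute value at most $\omega$, which gives the upper bound.
\end{proof}

\subsection{Replacing a vertex by vertex weights}

\begin{Lemma}\label{add}
(a) If $b\ne c$ and $\phi=g_{W-b}(c)$, then
$$g_W(c)=\phi+g_W(b)D_b\phi.$$
(b) If $a,b,c$ are distinct and $\phi=g_{W-a-b}(c)$, then
$$g_W(c)=\phi+g_W(a)D_a\phi+g_W(b)D_b\phi+g_W(ab)D_aD_b\phi.$$
\end{Lemma}

\begin{proof}
For (b), put $Y=Z(W-a-b)$. The operator $(z_a+D_a)(z_b+D_b)+w_{ab}$ sends $Y$ to $Z(W)$, and it sends $\partial_cY=\phi Y$ to $Z(W-c)$. By the product rule,
$$Z(W-c)=\phi Z(W)+Z(W-a)D_a\phi+Z(W-b)D_b\phi+YD_aD_b\phi.$$
Divide by $Z(W)$. Part (a) follows in the same way from the operator $z_b+D_b$.
\end{proof}

\begin{Lemma}\label{dissolve}
Let $W$ be $\omega$-light with $\omega\le1/4$, let $b\ne c$, and put $r=g_W(b)$. There is a number $\tau\in[0,2r]$ with $|\tau-r|\le4\omega r^2$ such that
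$$g_W(c)=g_{(W-b)^{\tau w_b}}(c).$$
\end{Lemma}

\begin{proof}
Denote the right side by $\phi(\tau)$. Lemmas~\ref{add}(a) and~\ref{tree}(b) give
$$g_W(c)=\phi(0)+r\phi'(0),\qquad|\phi(\tau)-\phi(0)-\tau\phi'(0)|\le\omega\tau^2|\phi'(0)|.$$
If $\phi'(0)=0$, take $\tau=r$. Otherwise the continuous function $(\phi(\tau)-\phi(0))/\phi'(0)$ is within $4\omega r^2$ of $\tau$ on $[0,2r]$. So it takes the value $r$ somewhere in $[r-4\omega r^2,r+4\omega r^2]$.
\end{proof}

We call the passage from $W$ to $(W-b)^{\tau w_b}$ \emph{dissolving $b$ relative to $c$}. The number $\tau$ depends on $c$.

\section{A correlation inequality for the lifts of an edge}\label{edge}

In this section $H$ is a $k$-lift of a bipartite graph $G$. It carries $\omega$-light weights, which need not be constant on the fibres. The constants in $O(\cdot)$ are absolute, and $\omega$ is assumed to be below a sufficiently small absolute constant.

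For a vertex $u$ and an edge $uv$ of $G$, define
$$\nu_u=\sum_{a\in F_u}\ln\frac{g_H(a)}{g_{H-(F_u\setminus\{a\})}(a)},\qquad
\Theta_{uv}=\ln g_H(F_u\cup F_v)-\sum_{f}\ln g_H(f),$$
where $f$ runs over the lifts of $uv$. By monotonicity $\nu_u\ge0$, and if all the $\nu_u$ vanish then the lift is trivial. The number $e^{\Theta_{uv}}$ is the probability that a random matching contains all lifts of $uv$, divided by the product of their individual probabilities.

\begin{Th}\label{corr}
There is an absolute constant $\omega_0>0$ such that the following holds for $\omega\le\omega_0$. Suppose that there are positive numbers $r_u$ and $\alpha_{uv}$, indexed by the vertices and edges of $G$, such that

\noindent (i) $g_H(a)=r_u$ for every $a\in F_u$, and

\noindent (ii) $|\ln(x_f/\alpha_{uv})|\le\frac18\min(r_u,r_v)$ for every lift $f$ of $uv$.

\noindent Then
$$\sum_{uv\in E(G)}\alpha_{uv}\Theta_{uv}\ge\frac14\sum_{u\in V(G)}r_u\nu_u.$$
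\end{Th}

\subsection{The two fibres above an edge}

Assume (i), fix an edge $uv$, and call its lifts $u_1v_1,\dots,u_kv_k$. Put $S=F_u\cup F_v$ and $K=H-S$. Each $a\in S$ has exactly one neighbour $a'$ in $S$, and we write $r_a=g_H(a)$. A vertex of $K$ has at most one neighbour in $S$, because $G$ is simple and bipartite. Hence the vectors $w_a$, $a\in S$, have disjoint supports in $K$.

For $a,b\in S$ let
$$\kappa(a,b)=-r_ar_b\,D_aD_b\ln Z(K)=-r_ar_b\sum_{c\in V(K)}w_{bc}D_ag_K(c).$$
This is symmetric in $a$ and $b$. By Lemma~\ref{tree}(a) it is non-negative if $a$ and $b$ are in the same fibre, and non-positive otherwise. There is no cancellation in the sum:
\begin{equation}\label{abs}
|\kappa(a,b)|=r_ar_b\sum_{c\in V(K)}w_{bc}|D_ag_K(c)|.
\end{equation}
Put
$$m_a=\sum_{b\in S\setminus\{a,a'\}}|\kappa(a,b)|,\qquad\delta_a=\omega r_a+m_a.$$

For $T\subseteq S$, let $H_T$ be the subgraph induced by $V(K)\cup T$, and write $g_T$ for $g_{H_T}$. A \emph{hybrid} is a graph $H_T^h$ with $h=\sum_{b\in S\setminus T}\tau_bw_b$ and $0\le\tau_b\le2$. It is \emph{tame} if $\tau_b\le2r_b$ for all $b\in S\setminus T$. Deleting or dissolving a vertex of $T$ turns a hybrid into a hybrid.

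\begin{Lemma}\label{hybrid}
(a) If $W=H_T^h$ is a hybrid and $b\in T$, then $g_W(b)=r_b(1+O(\omega))$. In particular, dissolving a vertex of $T$ preserves tameness.

\noindent (b) For $a\in S$ and $y\in\{u,v\}$ we have $\sum_{b\in F_y}|\kappa(a,b)|\le2\omega r_y$. In particular, $\delta_a\le5\omega$.

\noindent (c) If $W=H_T^h$ is tame and $b\in T$, then $g_W(b)=r_b(1+O(\delta_b))$.
\end{Lemma}

\begin{proof}
(a) Put $R_b=z_b+\sum_{c\in V(K)}w_{bc}g_K(c)\ge1$. The vertex $b'$ contributes at most $2\omega$ to the expression \eqref{rec} for $1/g_W(b)$, either as a neighbour or through $h$. Thus
\begin{equation}\label{R}
\left|\frac1{g_W(b)}-R_b\right|\le2\omega+\sum_{c\in V(K)}w_{bc}\,|g_{W-b}(c)-g_K(c)|.
\end{equation}
Fix $c\in V(K)$. In $W-b$, dissolve the vertices of $T\setminus\{b\}$ one at a time, relative to $c$. We obtain
\begin{equation}\label{shift}
g_{W-b}(c)=g_{K^{h'}}(c),\qquad h'=\sum_{a\in S}\tau_aw_a,\qquad0\le\tau_a\le2.
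\end{equation}
Here $\|h'\|_\infty\le2\omega$, so $g_{W-b}(c)=g_K(c)(1+O(\omega))$ by \eqref{lip}. Hence $1/g_W(b)=R_b(1+O(\omega))$. Taking $W=H$ gives $1/r_b=R_b(1+O(\omega))$, and the estimate follows. The statement about tameness now follows from Lemma~\ref{dissolve}.

(b) Use \eqref{abs} with $a$ and $b$ exchanged. By disjointness of the supports and Lemma~\ref{tree}(a), we have $\sum_{b\in F_y}|D_bg_K(c)|\le\omega g_K(c)$. So the sum in question is at most $\omega r_yr_aR_a\le2\omega r_y$.

(c) Now $\tau_a\le2r_a$ in \eqref{shift}, for every $c$. As $\|h'\|_\infty\le1$, Lemma~\ref{tree}(b) gives
$$|g_{W-b}(c)-g_K(c)|\le4\sum_{a\in S}r_a|D_ag_K(c)|.$$
By (b) and symmetry, $|\kappa(b,b)|$ and $|\kappa(b',b)|$ are at most $2\omega r_b$. Therefore \eqref{R} and \eqref{abs} yield
$$r_b\left|\frac1{g_W(b)}-R_b\right|\le2\omega r_b+4\sum_{a\in S}|\kappa(a,b)|\le18\,\delta_b.$$
The same bound holds for $W=H$, so $|r_b/g_W(b)-1|\le36\,\delta_b$.
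\end{proof}

The next lemma says that the other vertices of $S$ act on $a$ almost additively. Its error term is
$$\eta_a=\delta_am_a+\delta_{a'}m_{a'}+\sum_{b\in S\setminus\{a,a'\}}\delta_b|\kappa(a,b)|.$$

\begin{Lemma}\label{linear}
Let $a\in T\subseteq S$ and $T_0=T\cap\{a,a'\}$. Then
$$\ln g_T(a)-\ln g_{T_0}(a)=\sum_{b\in T\setminus T_0}\kappa(a,b)+O(\eta_a).$$
\end{Lemma}

\begin{proof}
We first compute the derivatives of $\ln g_{T_0}(a)$. Let $c\in V(K)$ and $\phi=g_K(c)$. Then
$$\partial_c\ln g_{T_0}(a)=g_{T_0\setminus\{a\}}(c)-g_{T_0}(c).$$
By Lemma~\ref{add}, this equals $-g_{T_0}(a)D_a\phi$ if $T_0=\{a\}$. If $T_0=\{a,a'\}$, it equals
$$-g_{T_0}(a)D_a\phi-\big(g_{T_0}(a')-g_{\{a'\}}(a')\big)D_{a'}\phi-g_{T_0}(a)g_{\{a'\}}(a')D_aD_{a'}\phi .$$
Lemma~\ref{tree}(c), with the vectors $r_aw_a$ and $r_{a'}w_{a'}$, shows that
$$r_ar_{a'}|D_aD_{a'}\phi|\le\omega r_a^2|D_a\phi|+\omega r_{a'}^2|D_{a'}\phi|.$$
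Using Lemma~\ref{hybrid}(c) for the coefficients, we get in both cases
$$\partial_c\ln g_{T_0}(a)=-r_aD_a\phi+O\big(\delta_ar_a|D_a\phi|+\delta_{a'}r_{a'}|D_{a'}\phi|\big).$$
For $b\in T\setminus T_0$ put $\ell_b=r_bD_b\ln g_{T_0}(a)$. All neighbours of $b$ in $H_{T_0}$ lie in $K$. Multiplying the last estimate by $r_bw_{bc}$, summing over $c$ and using \eqref{abs}, we obtain
\begin{equation}\label{ell}
\ell_b=\kappa(a,b)+O\big(\delta_a|\kappa(a,b)|+\delta_{a'}|\kappa(a',b)|\big).
\end{equation}

Now dissolve the vertices of $T\setminus T_0$ in $H_T$ one at a time, relative to $a$. All graphs along the way are tame hybrids. By Lemmas~\ref{dissolve} and~\ref{hybrid}(c), we end with $H_{T_0}^h$, where
$$h=\sum_{b\in T\setminus T_0}\tau_bw_b,\qquad\tau_b=r_b(1+O(\delta_b)).$$
Apply Lemma~\ref{tree}(b) to $H_{T_0}$ and $h$. As the supports are disjoint, its remainder is at most $\omega\sum_b\tau_b^2|D_bg_{T_0}(a)|$. Since $\omega r_b\le\delta_b$, we find with \eqref{ell} that
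$$\frac{g_T(a)}{g_{T_0}(a)}=1+\sum_{b\in T\setminus T_0}(1+O(\delta_b))\,\ell_b=1+\sum_{b\in T\setminus T_0}\kappa(a,b)+O(\eta_a).$$
The last sum has absolute value at most $m_a$, and $m_a^2\le\eta_a=O(\omega^2)$. So taking logarithms adds only $O(\eta_a)$.
\end{proof}

Define
$$\mu(u_i,v_i)=\ln\frac{g_{H-F_u}(v_i)}{g_{H-u_i}(v_i)},\qquad\mu_{uv}=\sum_{i=1}^k\mu(u_i,v_i),$$
and define $\mu_{vu}$ by exchanging the roles of $u$ and $v$.

\begin{Lemma}\label{oneedge}
We have $0\le\mu(u_i,v_i)\le2\omega r_u$. Moreover, there is an absolute constant $C$ such that
$$2\Theta_{uv}\ge\big[(1-C\omega r_u)\mu_{uv}-(1+C\omega r_u)\nu_u\big]+\big[(1-C\omega r_v)\mu_{vu}-(1+C\omega r_v)\nu_v\big].$$
\end{Lemma}

\begin{proof}
The lower bound on $\mu(u_i,v_i)$ is monotonicity. For the upper bound, dissolve $F_u\setminus\{u_i\}$ in $H-u_i$, relative to $v_i$. The result is $(H-F_u)^h$ with $\|h\|_\infty\le2\omega r_u$, because each vertex has at most one neighbour in $F_u$. Now use \eqref{lip}.

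For the second statement, put
$$N_u=\sum_{i\ne j}\kappa(u_i,u_j),\qquad N_v=\sum_{i\ne j}\kappa(v_i,v_j),\qquad N=\sum_{i\ne j}|\kappa(u_i,v_j)|,$$
with sums over ordered pairs, and let $\mathcal E=\sum_{a\in S}\delta_am_a$. By the symmetry of $\kappa$ we have $\sum_{a\in S}\eta_a=3\mathcal E$.

We apply Lemma~\ref{linear} to pairs of sets $T$ with the same $T_0$, and subtract. For $a=u_i$ take the sets $S$ and $F_v\cup\{u_i\}$. For $a=v_i$ take $F_v$ and $S\setminus\{u_i\}$. Summing over $i$ gives
\begin{equation}\label{numu}
\nu_u=N_u+O(\mathcal E),\qquad\mu_{uv}=N+O(\mathcal E),
\end{equation}
and likewise with $u$ and $v$ exchanged. Next let $T_i=\{u_j,v_j:j\ge i\}$. Deleting the lifts of $uv$ in turn, we see that
$$\Theta_{uv}=\sum_{i=1}^k\left(\ln\frac{g_{T_i}(u_i)}{g_S(u_i)}+\ln\frac{g_{T_i\setminus\{u_i\}}(v_i)}{g_{S\setminus\{u_i\}}(v_i)}\right).$$
By Lemma~\ref{linear} this equals
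$$-\sum_{j<i}\big(\kappa(u_i,u_j)+\kappa(u_i,v_j)+\kappa(v_i,u_j)+\kappa(v_i,v_j)\big)+O(\mathcal E)=N-\frac{N_u+N_v}2+O(\mathcal E).$$
Together with \eqref{numu}, we get
\begin{equation}\label{theta}
2\Theta_{uv}=(\mu_{uv}-\nu_u)+(\mu_{vu}-\nu_v)+O(\mathcal E).
\end{equation}

It remains to bound $\mathcal E$. For $a\in F_u$ write $m_a=m'+m''$, where $m'$ comes from $F_u$ and $m''$ from $F_v$. By Lemma~\ref{hybrid}(b) we have $m'\le2\omega r_u$ and $m''\le2\omega r_v$. Hence
$$\delta_am_a\le\omega r_u(m'+m'')+2m'^2+2m''^2\le5\omega r_um'+\omega(r_u+4r_v)m''.$$
Add these inequalities and their counterparts for $F_v$, and use \eqref{numu}:
\begin{align*}
\mathcal E&\le5\omega\big(r_u(N_u+N)+r_v(N_v+N)\big)\\
&\le5\omega\big(r_u(\nu_u+\mu_{uv})+r_v(\nu_v+\mu_{vu})\big)+O(\omega\mathcal E).
\end{align*}
For small $\omega$ the last term is at most $\mathcal E/2$ and can be moved to the left. Substituting the resulting bound into \eqref{theta} finishes the proof.
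\end{proof}

\subsection{Summing over the edges}

\begin{proof}[Proof of Theorem~\ref{corr}]
Let $a\in F_u$, and let $\nu(a)$ be its term in $\nu_u$. Apply \eqref{rec} at $a$ in the graph $H-(F_u\setminus\{a\})$, and multiply by $g_H(a)$. This gives
$$e^{\nu(a)}=z_ag_H(a)+\sum_{b\sim a}x_{ab}e^{\mu(a,b)}=1+\sum_{b\sim a}x_{ab}\big(e^{\mu(a,b)}-1\big).$$
Since $0\le\mu(a,b)\le2\omega r_u$, it follows that $\nu(a)\le e^{2\omega r_u}\sum_bx_{ab}\mu(a,b)$. Summing over $a\in F_u$ and using (ii), we obtain
\begin{equation}\label{gain1}
\sum_{v\sim u}\alpha_{uv}\mu_{uv}\ge\left(1-\left(\tfrac18+2\omega\right)r_u\right)\nu_u .
\end{equation}
On the other hand, $\sum_bx_{ab}\le1-r_u$ by \eqref{rec}. So (ii) also gives
\begin{equation}\label{gain2}
\sum_{v\sim u}\alpha_{uv}\le e^{r_u/8}(1-r_u)\le1-\tfrac34r_u .
\end{equation}
Multiply the inequality of Lemma~\ref{oneedge} by $\alpha_{uv}$, sum over the edges, and collect the terms belonging to each vertex. By \eqref{gain1} and \eqref{gain2},
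\begin{align*}
2\sum_{uv}\alpha_{uv}\Theta_{uv}&\ge\sum_u\nu_u\Big[(1-C\omega r_u)\left(1-\left(\tfrac18+2\omega\right)r_u\right)-(1+C\omega r_u)\left(1-\tfrac34r_u\right)\Big]\\
&\ge\left(\tfrac58-(2C+2)\omega\right)\sum_ur_u\nu_u .
\end{align*}
For small $\omega$ the last coefficient is at least $1/2$.
\end{proof}

\section{Proof of the inequality for lifts}\label{proof}

Fix $\gamma=\min(\omega_0/2,1/96)$, and put
$$q(y)=\gamma(1-e^{-y}),\qquad t_0=q(1)/4.$$
Let $G$, $H$ and $\mathbf t$ be as in Theorem~\ref{main}, and write $s_{uv}=t_{uv}/t_0\in(0,1]$.

\begin{Def}
A \emph{configuration} consists of
\begin{itemize}
\item an induced subgraph $G'$ of $G$, possibly empty, with its preimage $H'$ in $H$;
\item a number $\sigma\in[0,1]$;
\item numbers $z_a\ge1$ for $a\in V(H')$, with average $2$ on every vertex fibre;
\item numbers $\beta_f\in[\sigma/2,2\sigma]$ for $f\in E(H')$, with average $\sigma$ on every edge fibre.
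\end{itemize}
In $G'$ every vertex gets weight $2$, and the edge $uv$ gets weight $s_{uv}q(\sigma)$. In $H'$ the vertex $a$ gets weight $z_a$, and a lift $f$ of $uv$ gets weight $s_{uv}q(\beta_f)$. For $\sigma=0$ all edge weights are zero. The \emph{value} of the configuration is
$$\Phi=\ln Z(H')-k\ln Z(G').$$
\end{Def}

The \emph{initial configuration} has $G'=G$, $\sigma=1$, $z\equiv2$ and $\beta\equiv1$. Its edge weights are $4t_{uv}$, so its value is $\ln M(H,\mathbf t)-k\ln M(G,\mathbf t)$. The configurations form a compact set on which $\Phi$ is continuous. We call a configuration \emph{extremal} if it maximizes $\Phi$.

In the next two lemmas we consider an extremal configuration with $\sigma>0$, and write $g=g_{H'}$. Note that $H'$ is $\omega$-light with $\omega=2\gamma\sigma\le\omega_0$. Let $\Lambda_{uv}$ be the geometric mean of $g(f)$ over the lifts $f$ of $uv$, and put
$$\alpha_{uv}=s_{uv}q(\sigma)\Lambda_{uv}.$$

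\begin{Lemma}\label{even}
The lift $H'$ of $G'$ satisfies conditions (i) and (ii) of Theorem~\ref{corr} with these $\alpha_{uv}$. Moreover, every lift $f$ of an edge $uv$ of $G'$ satisfies
\begin{equation}\label{interior}
\sigma/2<\beta_f<2\sigma\qquad\text{and}\qquad e^{-\beta_f}g(f)=e^{-\sigma}\Lambda_{uv}.
\end{equation}
\end{Lemma}

\begin{proof}
We have $\partial\Phi/\partial z_a=g(a)$ and $\partial\Phi/\partial\beta_f=\gamma s_{uv}e^{-\beta_f}g(f)$. A small admissible transfer inside a fibre cannot increase $\Phi$. So for vertices $a,b$ in one fibre, and for edges $f,f'$ in one fibre,
\begin{align}
z_a>1\ &\Longrightarrow\ g(a)\ge g(b),\label{O1}\\
\beta_f>\sigma/2\ \text{ and }\ \beta_{f'}<2\sigma\ &\Longrightarrow\ e^{-\beta_f}g(f)\ge e^{-\beta_{f'}}g(f').\label{O2}
\end{align}
The hypothesis of \eqref{O2} holds whenever $\beta_f>\beta_{f'}$. Also,
\begin{equation}\label{q}
0<(\ln q)'(y)=\frac1{e^y-1}\le\frac2\sigma\qquad\text{for }y\ge\sigma/2 .
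\end{equation}
Since $2\omega=4\gamma\sigma$, it follows that for any $r\ge0$,
\begin{equation}\label{O3}
g(f)\le e^{2\omega r}g(f')\ \Longrightarrow\ \beta_f\le\beta_{f'}+4\gamma\sigma r\ \text{ and }\ x_f\le e^{12\gamma r}x_{f'}.
\end{equation}

Put $r_u=\max_{a\in F_u}g(a)$, and let $\xi(a)=\ln(r_u/g(a))\ge0$ for $a\in F_u$. Suppose that (i) fails. Choose a vertex $a$ of $H'$ at which $\xi$ is largest, say $a\in F_u$. Then $\xi(a)>0$, so $z_a=1$ by \eqref{O1}. Choose $b\in F_u$ with $z_b\ge2$. Then $\xi(b)=0$ by \eqref{O1}, and $r_u\le1/2$ by \eqref{rec}.

Let $v$ be a neighbour of $u$ in $G'$, and let $aa'$ and $bb'$ be the lifts of $uv$ at $a$ and at $b$. Lemma~\ref{pair} and the choice of $a$ give
$$g(aa')\le r_ur_v\,e^{-\xi(a)+2\omega r_u}\le r_ur_v\,e^{-\xi(b')+2\omega r_u}\le e^{2\omega r_u}g(bb').$$
By \eqref{O3} we have $x_{aa'}\le e^{12\gamma r_u}x_{bb'}\le(1+r_u)x_{bb'}$. Summing over $v$ and using \eqref{rec}, we get
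$$1-r_u\le1-z_ag(a)\le(1+r_u)(1-z_bg(b))\le(1+r_u)(1-2r_u)<1-r_u.$$
This contradiction proves (i).

Now fix an edge $uv$ of $G'$, and let $r=\min(r_u,r_v)$. By (i) and Lemma~\ref{pair}, any two lifts $f,f'$ of $uv$ satisfy the hypothesis of \eqref{O3}. Averaging over $f'$ gives
$$|\ln(g(f)/\Lambda_{uv})|\le4\gamma\sigma r,\qquad|\beta_f-\sigma|\le4\gamma\sigma r<\sigma/2.$$
With \eqref{q} this yields $|\ln(x_f/\alpha_{uv})|\le12\gamma r\le r/8$, which is (ii). It also shows that every $\beta_f$ lies strictly between $\sigma/2$ and $2\sigma$. So by \eqref{O2} the number $e^{-\beta_f}g(f)$ is constant on the fibre. It therefore equals its geometric mean, which is $e^{-\sigma}\Lambda_{uv}$.
\end{proof}

\begin{Lemma}\label{delete}
The lift $H'$ of $G'$ is trivial. For every edge $uv$ of $G'$, the restriction of the configuration to $G'-u-v$ is again extremal.
\end{Lemma}

\begin{proof}
By \eqref{interior}, we may decrease $\sigma$ and all the $\beta_f$ by the same small amount and still have a configuration. This cannot increase $\Phi$. Differentiating and using \eqref{interior} again, we obtain
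\begin{equation}\label{down}
\sum_{uv\in E(G')}s_{uv}\Lambda_{uv}\ge\sum_{uv\in E(G')}s_{uv}\,g_{G'}(uv).
\end{equation}
Restricting to $G'-u-v$ changes $\Phi$ by $\ln g(F_u\cup F_v)-k\ln g_{G'}(uv)$, and this change is not positive. Hence
\begin{equation}\label{cut}
g_{G'}(uv)\ge g(F_u\cup F_v)^{1/k}=\Lambda_{uv}e^{\Theta_{uv}/k},
\end{equation}
with equality exactly when the restriction is extremal. Here $\Theta_{uv}$, and $\nu_u$ below, refer to $H'$.

Now combine \eqref{down}, \eqref{cut}, the inequality $e^y\ge1+y$ and Theorem~\ref{corr}:
$$\sum_{uv}\alpha_{uv}\ \ge\ q(\sigma)\sum_{uv}s_{uv}\,g_{G'}(uv)\ \ge\ \sum_{uv}\alpha_{uv}e^{\Theta_{uv}/k}\ \ge\ \sum_{uv}\alpha_{uv}+\frac1{4k}\sum_ur_u\nu_u .$$
Since $\nu_u\ge0$, equality holds throughout. So all the $\nu_u$ vanish, and \eqref{cut} is an equality for every edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By repeated use of Lemma~\ref{delete}, there is an extremal configuration in which $\sigma=0$ or $G'$ has no edges. Its value is
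$$\sum_{u\in V(G')}\ \sum_{a\in F_u}\ln\frac{z_a}2,$$
which is at most $0$ by concavity of the logarithm. So every configuration has $\Phi\le0$. For the initial configuration this is the inequality $M(H,\mathbf t)\le M(G,\mathbf t)^k$.

If equality holds, then the initial configuration is extremal, and the lift is trivial by Lemma~\ref{delete}. The converse is clear.
\end{proof}

\begin{Rem}
The gain in \eqref{gain2} comes from the probability that a vertex is uncovered. It has to exceed the relative error $O(\omega r_u)$ of Lemma~\ref{oneedge}. For perfect matchings there is no such gain, so better constants alone would not extend this proof to all of Conjecture~\ref{conj}.
\end{Rem}

\section{Proof of the lower matching theorems}\label{finish}

We first determine which densities are reached by weights at most $t_0$.

\begin{Lemma}\label{density}
Let $W$ be a $t_0$-light graph with all vertex weights equal to $1$. Suppose that the edge weights at every vertex sum to $t_0d$. Then every vertex is uncovered with probability at most $C_0/\sqrt d$.
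\end{Lemma}

\begin{proof}
The probability in question is $g_W(a)$. Let $y_+$ and $y_-$ be its largest and smallest values. Apply \eqref{rec} and Lemma~\ref{pair} at vertices where they are attained. This gives
$$1-y_+\ \ge\ t_0d\,y_+y_-\ \ge\ (1-y_-)(1-t_0y_-)\ \ge\ 1-2y_- .$$
Hence $y_+\le2y_-$, and $t_0d\,y_+^2\le2t_0d\,y_+y_-\le2$.
\end{proof}

To pass to a single coefficient we follow \cite[Section 5]{Cs}. By the theorem of Heilmann and Lieb \cite{HL}, a matching generating function with non-negative edge weights has only real zeros. So in a graph on $2n$ vertices, the size of a random matching is distributed as a sum of $n$ independent Bernoulli variables. Hoeffding \cite{Hoe} proved that if such a sum has integer mean $j$, then it equals $j$ with probability at least $b(n,j)$.

\begin{proof}[Proof of Theorem~\ref{regular}]
The case $p=0$ is trivial. Otherwise, by Lemma~\ref{density} and continuity, there is a $t\in(0,t_0]$ at which the expected size of a random matching of $G$ is $pn$. Since $\ln M(G,t)$ is convex in $\ln t$, this $t$ attains the infimum that defines $\lambda_G(p)$. For every lift $H$, Theorem~\ref{main} gives
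$$\lambda_H(p)\le\frac{\ln M(H,t)}{v(H)}-\frac p2\ln t\le\frac{\ln M(G,t)}{v(G)}-\frac p2\ln t=\lambda_G(p).$$
This inequality passes to Benjamini--Schramm limits. If $p=j/n$, then Hoeffding's theorem gives
$$m_j(G)\ge b(n,j)\,t^{-j}M(G,t)=b(n,j)\exp(2n\lambda_G(p))\ge b(n,j)\exp(2n\lambda_L(p)).$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cayley}]
Choose normal subgroups $N_1\supseteq N_2\supseteq\cdots$ of finite index in $\Gamma$, contained in $N$ and with trivial intersection. The graphs $N_i\backslash L$ are lifts of $G$, and they converge to $L$. Now apply Theorem~\ref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrix}]
We may assume that $j>0$. View $A$ as a bipartite graph with edge weights $tA_{uv}$, and let $M_A(t)=\sum_i\sigma_i(A)t^i$. For $t\le t_0d$ all weights are at most $t_0$. By Lemma~\ref{density}, there is a $t\in(0,t_0d]$ at which the expected size of a random matching is $j$. By Theorem~\ref{main} and Hoeffding's theorem,
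$$\sigma_{kj}(\widetilde A)\,t^{kj}\le M_{\widetilde A}(t)\le M_A(t)^k\le\left(\frac{\sigma_j(A)\,t^j}{b(n,j)}\right)^k.$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonbip}]
Every graph $H$ satisfies $M(H,t)^2\le M(H\times K_2,t)$ for $t\ge0$; see \cite[Section 2]{Cs2}. The graph $H\times K_2$ is a $k$-lift of the bipartite graph $G\times K_2$, so Theorem~\ref{main} applies to it.
\end{proof}

\end{document}
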